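\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CA}{\mathcal A}
\newcommand{\bx}{\bar x}
\newcommand{\hmu}{\hat\mu}
\newcommand{\e}{\mathrm e}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\tSp}{\widetilde{\operatorname{Sp}}}

\begin{document}

\title[Balanced Pseudo-Rotations]{Balanced Pseudo-Rotations without
  Index Divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

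\begin{abstract}
  We give a short proof of the theorem of Ginzburg and G\"urel that a
  strongly non-degenerate pseudo-rotation of $\CP^2$ has only elliptic
  fixed points and is balanced unless it is a ghost pseudo-rotation.
  By counting points of the action spectrum, we show that the Krein
  signatures at the fixed points differ from those of a true rotation
  by one common term. The triangle inequality then determines this
  term. The same argument removes the balancing hypothesis from their
  comparison theorem for $\CP^n$. We make no use of the index
  divisibility theorem on which the original proof rests. In fact, we
  show separately that this theorem is false as stated, and we prove a
  corrected version.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}
\label{sec:intro+results}

\subsection{Introduction}
This paper concerns the fixed-point data of \emph{pseudo-rotations} of
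$\CP^n$, i.e., of Hamiltonian diffeomorphisms with exactly $n+1$
periodic points. The basic examples are generic true rotations,
generated by quadratic Hamiltonians $\sum a_i|Z_i|^2$. Other examples
can be ergodic, \cite{AK,LRS}, and we refer the reader to \cite{GG:PR}
for the dynamics of these maps. Nevertheless, it is expected that the
actions, indices and Floquet multipliers of any pseudo-rotation are
those of a true rotation.

For strongly non-degenerate pseudo-rotations of $\CP^2$, Ginzburg and
G\"urel established this in \cite{GG}, with one hypothetical family of
exceptions which they named ghosts. Their proof starts from the fact
that the indices of the three fixed points of every iterate are
distinct modulo~$6$. It extracts information on the eigenvalues from
these congruences by means of an index divisibility theorem, invokes
the resonance relations from \cite{GK}, and ends with a case analysis
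of closed subgroups of the two-torus and their behavior under
iteration.

Our goal is to show that none of these steps is needed. Capped orbits
are ordered in the same way by the index and by the action, and so the
actions give the differences of the indices exactly, rather than
modulo~$6$. One Fourier coefficient converts these equalities into an
identity for the eigenvalues. What is left is a pair of inequalities
in two integer unknowns, whose non-zero solutions are the ghosts.

\subsection{Results}

\subsubsection{Rotations and pseudo-rotations}
We normalize the Fubini--Study form so that a line has area one, and
write $\e(t)=\exp(2\pi\sqrt{-1}\,t)$. Let $\varphi=\varphi_H$ be a
pseudo-rotation of $\CP^n$ which is \emph{strongly non-degenerate},
i.e., all its iterates are non-degenerate. Its fixed points
$x_0,\ldots,x_n$ can be labeled and capped in a unique way so that the
Conley--Zehnder indices are $\mu(\bx_i)=2i-n$; see Proposition
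\ref{prop:order}. Denote by $\hmu(\bx_i)$ the mean index of $\bx_i$
and by $a_i$ its action, and set $u_i=\e(a_i)$. The \emph{Floquet
  multipliers} of $x_i$ are the unit eigenvalues of $D\varphi|_{x_i}$
of the first Krein type, listed with multiplicity.

\begin{Definition}[\cite{GG}]
  The map $\varphi$ is \emph{balanced} if $\sum_i\hmu(\bx_i)=0$. When
  $n=2$, it is a \emph{ghost pseudo-rotation} if its fixed points,
  taken in some order, have Floquet multipliers $(\lambda,\lambda)$,
  $(\lambda,\eta)$, $(\eta,\eta)$ with $\lambda=\bar\eta^2$.
\end{Definition}

The main result to be proved is the following.

\begin{Theorem}[{\cite[Thm.\ 1.2]{GG}}]
  \label{thm:main}
  Every fixed point of a strongly non-degenerate pseudo-rotation
  $\varphi$ of $\CP^2$ is elliptic. If $\varphi$ is not a ghost
  pseudo-rotation, it is balanced.
\end{Theorem}

The generic case of the proof works in all dimensions.

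\begin{Theorem}
  \label{thm:generic}
  Let $\varphi$ be a strongly non-degenerate pseudo-rotation of
  $\CP^n$ such that the $n(n+1)$ ratios $u_i/u_j$, $i\neq j$, are
  distinct. Then $\varphi$ is balanced, and every $x_i$ is elliptic
  with Floquet multipliers $u_i/u_j$, $j\neq i$.
\end{Theorem}

This strengthens \cite[Thm.\ 1.4]{GG}, where $\varphi$ is assumed to
be balanced; see Remark \ref{rmk:matching}.

We use the following outside facts: the Floer homology of $\CP^n$ with
its cap product, the iteration formula for the Conley--Zehnder index,
and the equidistribution of irrational rotations of the circle. In
addition, exactly as in \cite{GG}, a hyperbolic fixed point is
excluded by the main theorem of \cite{GG:hyp}. We need that theorem
only for the ellipticity of one fixed point in one resonant case.

Several ingredients have predecessors. The agreement of the two
orderings is due to Ginzburg and G\"urel, \cite{GG:gaps}. The idea of
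using it to compare a pseudo-rotation with a linear model appears in
the proof of \cite[Thm.\ 5.9]{GG}, where the first identity in
\eqref{eq:defect} is obtained for maps already known to be balanced;
see also \cite[Cor.\ F]{CGG1} for Reeb flows. The new points here are
that the comparison can be made before balancing is known, that
balancing is then a consequence of the triangle inequality, and that
no divisibility is involved.

\subsubsection{Index analysis}
Consider a strongly non-degenerate $\Phi\in\tSp(2m)$ and the jumps
$\mu'_k=\mu(\Phi^{k+1})-\mu(\Phi^k)$, $k\in\N$. The index divisibility
theorem, \cite[Thm.\ 1.5]{GG}, states that $2l$ divides all $\mu'_k$
if and only if $2l$ divides $\mu'_1$ and $l$ divides the Krein
signature of every unit eigenvalue. The ``if'' part is immediate from
the iteration formula. The ``only if'' part turns out to be false for
every $l\geq 2$, unless the eigenvalues are restricted. Denote by
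$N(\Phi)$ the number of roots of unity in the group generated by the
unit eigenvalues of $\Phi(1)$.

\begin{Theorem}
  \label{thm:div}
  Let $l\in\N$.
  \begin{itemize}
  \item[\rm(i)] For every prime $p\mid l$ there is a strongly
    non-degenerate $\Phi$ with $N(\Phi)=p^2$ such that
    $2l\mid\mu(\Phi^k)$ for all $k\in\N$, while some eigenvalue has
    signature $l/p$.
  \item[\rm(ii)] Assume that $\Phi$ is strongly non-degenerate and
    $p^2\nmid N(\Phi)$ for all primes $p\mid l$. If $2l\mid\mu'_k$ for
    all $k\in\N$, then all signatures are divisible by $l$.
  \end{itemize}
\end{Theorem}

Theorems \ref{thm:main} and \ref{thm:generic} are proved in Sections
\ref{sec:prelim}--\ref{sec:PRvsR}. The proof of Theorem \ref{thm:div}
occupies Section \ref{sec:div} and is not used anywhere else.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions and notation}
Our sign conventions are those of \cite{GG}, and a bar indicates a
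capping. Changing the capping of an orbit adds an integer $j$ to the
action and $2(n+1)j$ to the index, and every $j\in\Z$ occurs. The
action of the iterate $\bx^k$ is $k$ times the action of $\bx$. A
linear map or a fixed point is \emph{elliptic} if all its eigenvalues
lie on the unit circle $S^1$ and \emph{hyperbolic} if none does.

Let $\Phi\in\tSp(2m)$ be strongly non-degenerate, i.e., no eigenvalue
of $\Phi(1)$ is a root of unity. Counted with algebraic multiplicity,
the unit eigenvalues are the Floquet multipliers
$\e(\theta_1),\ldots,\e(\theta_r)$ and their conjugates. Thus
$r\leq m$, with equality exactly when $\Phi$ is elliptic. The
iteration formula (see \cite[Thm.\ 8.3.1]{Lo} or \cite[Sect.\
2.1]{CGG2}) says that, for some integer $L$ and all $k\in\N$,
\begin{equation}
  \label{eq:iteration}
  \mu(\Phi^k)=kL+\sum_{j=1}^r\big(2\lfloor k\theta_j\rfloor+1\big)
  \quad\text{and}\quad \hmu(\Phi)=L+2\sum_{j=1}^r\theta_j .
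\end{equation}
No semi-simplicity is required. We normalize the Krein type by this
formula. The opposite convention conjugates all multipliers, which has
no effect on Theorem \ref{thm:main}.

\subsection{Background results on pseudo-rotations}
The next fact is the non-degenerate case of a result from
\cite{GG:gaps}. We include its short proof.

\begin{Proposition}
  \label{prop:order}
  Let $\varphi_H$ be a non-degenerate Hamiltonian diffeomorphism of
  $\CP^n$ with at most $n+1$ fixed points. Then it has exactly $n+1$
  fixed points, the index is a bijection from the set of capped
  one-periodic orbits onto $n+2\Z$, and the action is a strictly
  increasing function of the index.
\end{Proposition}

\begin{proof}
  Over $\Z_2$, the Floer homology $\HF_m(H)$ is one-dimensional for
  all $m\in n+2\Z$; see \cite{Fl}. Each fixed point contributes one
  generator to any $2(n+1)$ consecutive degrees. Hence there are $n+1$
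  fixed points, one generator in each degree $m\in n+2\Z$, and no
  other generators.

  The hyperplane class is invertible in the quantum homology, and so
  its cap product is an isomorphism $\HF_m(H)\to\HF_{m-2}(H)$. This
  map is defined by counting Floer trajectories which meet a cycle
  representing the class; see, e.g., \cite[Sect.\ 2.3]{GG:hyp}.
  Therefore, a Floer trajectory runs from the generator of degree $m$
  to the generator of degree $m-2$. Its energy is positive and equals
  the drop in action.
\end{proof}

The proposition applies to every iterate of a strongly non-degenerate
pseudo-rotation. The only other input from symplectic topology is the
following.

\begin{Theorem}[{\cite[Thm.\ 1.1]{GG:hyp}}]
  \label{thm:hyp}
  A Hamiltonian diffeomorphism of $\CP^n$ with a hyperbolic fixed
  point has infinitely many periodic points.
\end{Theorem}

\section{Signatures and index sequences}
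\label{sec:index}

In this section we show how to read off the Krein signatures from the
indices. Let $V$ be the group of finitely supported functions
$v\colon S^1\to\Z$ which vanish at the roots of unity and satisfy
$v(\bar z)=-v(z)$. It is generated by the functions
$[z]=\delta_z-\delta_{\bar z}$, subject only to $[\bar z]=-[z]$. We
give it the norm $\|v\|=\frac12\sum_z|v(z)|$, so that $\|[z]\|=1$.

The \emph{signature} of a strongly non-degenerate $\Phi\in\tSp(2m)$ is
the sum $v=\sum[\lambda]\in V$ over its Floquet multipliers; thus
$v(z)$ is the Krein signature of $z$. Clearly, $\|v\|\leq m$. If
$\|v\|=m$, the sum has $m$ terms and no cancellations. In this case
$\Phi$ is elliptic and its multipliers are the points $z$ with
$v(z)>0$, each taken $v(z)$ times.

Define the sawtooth function $b$ on $S^1$ by $b(\e(t))=1-2t$ for
$0<t<1$ and $b(1)=0$. Then $b(\bar z)=-b(z)$ and
\begin{equation}
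  \label{eq:saw}
  2\lfloor t\rfloor+1=2t+b(\e(t))\quad\text{for } t\notin\Z .
\end{equation}
Set $B_k(v)=\frac12\sum_z v(z)b(z^k)$, so that $B_k([z])=b(z^k)$. Now
\eqref{eq:iteration} becomes
\begin{equation}
  \label{eq:mu}
  \mu(\Phi^k)=k\hmu(\Phi)+B_k(v).
\end{equation}

\begin{Lemma}
  \label{lemma:unique}
  Let $c\in\R$ and $v\in V$. If $kc+B_k(v)=0$ for all $k\in\N$, then
  $c=0$ and $v=0$.
\end{Lemma}

\begin{proof}
  Since $B_k(v)$ is bounded, $c=0$. Assume that the support $S$ of $v$
  is non-empty. Pick $\zeta\in S$ which is not of the form $z^m$ with
  $z\in S$ and $m\geq2$. Such a point exists, for otherwise by
  repeatedly extracting roots in the finite set $S$ we would find a
  root of unity in $S$. As $S=\bar S$, the only solutions of
  $z^m=\zeta$ with $z\in S$ and $m\in\Z$ are $(\zeta,1)$ and
  $(\bar\zeta,-1)$. Hence, for every trigonometric polynomial
  $f(z)=\sum\hat f(m)z^m$,
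  \[
    \lim_{K\to\infty}\frac1K\sum_{k=1}^K\bar\zeta^{\,k}
    \sum_{z\in S}v(z)f(z^k)
    =v(\zeta)\big(\hat f(1)-\hat f(-1)\big).
  \]
  The same holds for $f=b$. Indeed, each sequence $z^k$, $z\in S$, is
  equidistributed and $|b-f|$ is Riemann integrable. So replacing $f$
  by $b$ changes the averages, in the limit, by at most
  $2\|v\|\,\|b-f\|_{L^1}$, and we can let $f\to b$ in $L^1$. For $f=b$
  the left-hand side vanishes, while
  $\hat b(\pm1)=\pm1/(\pi\sqrt{-1})$. Thus $v(\zeta)=0$, a
  contradiction.
\end{proof}

\begin{Remark}
  We claim no novelty for this lemma. It is essentially \cite[Cor.\
  4.3]{GG}, deduced there from index divisibility, and the study of
  the sequences $b(z^k)$ through their Fourier coefficients goes back
  to Hecke, \cite{He}. See \cite{GO} for the problem of recovering the
  $\theta_j$ from $\sum\lfloor k\theta_j\rfloor$, and \cite{CGG2} for
  recent results relating Beatty-type sequences to their frequencies,
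  with an application to the Conley--Zehnder index.
\end{Remark}

\section{Pseudo-rotations vs.\ rotations}
\label{sec:PRvsR}

Throughout this section $\varphi$ is a strongly non-degenerate
pseudo-rotation of $\CP^n$, and $v_i\in V$ is the signature of the
linearized flow along $\bx_i$. In particular, $\|v_i\|\leq n$.

\subsection{Comparison with a true rotation}
The rotation generated by $\sum a_i|Z_i|^2$ has multipliers $u_i/u_j$,
$j\neq i$, at the $i$th coordinate axis. This suggests comparing $v_i$
with
\[
  w_i=\sum_{j\neq i}[u_i/u_j].
\]

\begin{Proposition}
  \label{prop:defect}
  No ratio $u_i/u_j$, $i\neq j$, is a root of unity, and there exists
  $D\in V$ such that
  \begin{equation}
    \label{eq:defect}
    v_i=w_i+D\ \text{ for all } i
    \qquad\text{and}\qquad
    \sum_i\hmu(\bx_i)=-(n+1)B_1(D).
  \end{equation}
  In particular, $\varphi$ is balanced when $D=0$.
\end{Proposition}

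\begin{proof}
  Fix $k\in\N$. The action spectrum of $\varphi^k$ is the union of the
  sets $ka_j+\Z$. By Proposition \ref{prop:order} these sets are
  disjoint, which proves the first assertion. When $t$ moves from one
  point of the spectrum to the next, $\sum_j\lfloor t-ka_j\rfloor$
  increases by one and, by the same proposition, the index of the
  orbit with action $t$ increases by two. Taking $t=ka_i$, we see that
  \[
    s_k:=\mu(\bx_i^k)-\sum_{j\neq i}
    \big(2\lfloor k(a_i-a_j)\rfloor+1\big)
  \]
  does not depend on $i$. By \eqref{eq:saw} and \eqref{eq:mu},
  \begin{equation}
    \label{eq:shift}
    s_k=kc_i+B_k(v_i-w_i),\quad\text{where }
    c_i=\hmu(\bx_i)-2\sum_j(a_i-a_j).
  \end{equation}
  Subtracting two of these expressions and applying Lemma
  \ref{lemma:unique}, we conclude that $c_i$ and $D:=v_i-w_i$ are
  independent of $i$. Finally, $\sum\mu(\bx_i)=0$ and $\sum w_i=0$, so
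  the sum of the equations \eqref{eq:mu} with $k=1$ over all fixed
  points is the second identity in \eqref{eq:defect}.
\end{proof}

\subsection{Proofs of the main theorems}
It remains to find all $D$ with $\|w_i+D\|\leq n$ for every $i$.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
  Since the ratios are distinct, $\|w_i\|=n$. Moreover, for every
  $z\in S^1$ the list $w_0(z),\ldots,w_n(z)$ either is zero or
  consists of $1$, $-1$ and $n-1$ zeros. As $|d+1|+|d-1|\geq2$ for all
  $d$, in both cases
  \[
    \sum_i|w_i(z)+D(z)|\geq\sum_i|w_i(z)|+(n-1)|D(z)|.
  \]
  Summing over $z$, we obtain
  \[
    n(n+1)\geq\sum_i\|v_i\|\geq n(n+1)+(n-1)\|D\|.
  \]
  Hence $D=0$ if $n\geq2$. If $n=1$, we have $v_0-v_1=2[u_0/u_1]$ with
  $\|v_0\|,\|v_1\|\leq1$, which forces $v_0=w_0$, and again $D=0$.
  Thus $\varphi$ is balanced, and $v_i=w_i$ has norm $n$. This gives
  the ellipticity and the multipliers.
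\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Taking subscripts modulo $3$, set $z_i=u_i/u_{i+1}$. Then
  \[
    w_i=[z_i]-[z_{i-1}]\quad\text{and}\quad z_0z_1z_2=1 .
  \]
  No $z_i$ is a root of unity, so $z_i\neq\bar z_j$ for all $i$ and
  $j$. If $z_0,z_1,z_2$ are distinct, then so are all six ratios
  $z_i,\bar z_i$, and Theorem \ref{thm:generic} applies.

  Otherwise, after a cyclic relabeling of the fixed points, which
  preserves \eqref{eq:defect}, we have $z_0=z_1=:\eta$ and
  $z_2=\bar\eta^2=:\lambda$. Note that $\lambda\neq\eta,\bar\eta$ and
  \[
    w_0=[\eta]-[\lambda],\qquad w_1=0,\qquad w_2=[\lambda]-[\eta].
  \]
  Write $D=p[\eta]+q[\lambda]+D'$, where $D'$ vanishes at $\eta$ and
  $\lambda$. The bounds $\|v_0\|\leq2$ and $\|v_2\|\leq2$ read
  \[
    |p+1|+|q-1|+\|D'\|\leq2,\qquad |p-1|+|q+1|+\|D'\|\leq2 .
  \]
  The left-hand sides are at least $2+(p-q)+\|D'\|$ and
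  $2-(p-q)+\|D'\|$, respectively. Therefore, $D'=0$ and $p=q$, and
  then $|p|\leq1$. The three possibilities are
  \[
    \renewcommand{\arraystretch}{1.25}
    \begin{array}{r|ccc}
      p & v_0 & v_1 & v_2\\ \hline
      1 & 2[\eta] & [\eta]+[\lambda] & 2[\lambda]\\
      -1 & 2[\bar\lambda] & [\bar\eta]+[\bar\lambda] & 2[\bar\eta]\\
      0 & [\eta]+[\bar\lambda] & 0 & [\bar\eta]+[\lambda]
    \end{array}
  \]
  If $p=\pm1$, all three signatures have norm $2$. Hence the fixed
  points are elliptic, their multipliers are the ones displayed, and
  $\varphi$ is a ghost pseudo-rotation.

  If $p=0$, then $D=0$ and $\varphi$ is balanced. The points $x_0$ and
  $x_2$ are elliptic, because $\|v_0\|=\|v_2\|=2$. Since $v_1=0$, the
  multipliers of $x_1$ cancel in pairs, so their number is zero or
  two. In other words, $x_1$ is hyperbolic or elliptic, and Theorem
  \ref{thm:hyp} rules out the former.
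\end{proof}

\begin{Remark}
  \label{rmk:matching}
  The equality of the numbers $c_i$ in \eqref{eq:shift} means that
  $\hmu(\bx_i)-\hmu(\bx_j)=2(n+1)(a_i-a_j)$. So for a balanced
  $\varphi$ the rotation generated by $\sum a_i|Z_i|^2$ is the
  matching rotation of \cite{GG}, and the hypothesis of Theorem
  \ref{thm:generic} is the one spelled out in \cite[Rem.\ 5.10]{GG}.
  When $D=0$, we have $\sum c_i=\sum\hmu(\bx_i)=0$, and hence $c_i=0$
  and $s_k=0$. Then $\varphi$ and this rotation have the same actions,
  signatures and indices of all iterated orbits. For $n=2$ and
  $\varphi$ not a ghost, this recovers \cite[Cor.\ 5.8]{GG}.
\end{Remark}

\begin{Remark}
  The two alternatives in Theorem \ref{thm:main} exclude each other.
  For a ghost with $\eta=\e(\theta)$, $|\theta|<1/2$, the sum of the
  equations \eqref{eq:mu} gives
  $\sum\hmu(\bx_i)=-3\big(b(\eta)-b(\eta^2)\big)=-6\theta\neq0$. We do
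  not address the question of whether ghosts exist.
\end{Remark}

\section{Index divisibility}
\label{sec:div}

In this section, which is independent of the proof of Theorem
\ref{thm:main}, we establish Theorem \ref{thm:div}.

\subsection{A counterexample}
\begin{proof}[Proof of Theorem \ref{thm:div}\,{\rm(i)}]
  For irrational $y$, let $R_y\in\tSp(2)$ be the path of rotations
  with multiplier $\e(y)$ and
  $\mu(R_y^k)=2\lfloor ky\rfloor+1$. Set
  \[
    \Psi_y=R_{py}\oplus\bigoplus_{j=0}^{p-1}R_{y+j/p}^{-1}
    \qquad\text{and}\qquad
    \Theta_y=\Psi_{y+1/p^2}\oplus\Psi_y^{-1}.
  \]
  Then $\mu(\Theta_y^k)=2G_k(y+1/p^2)-2G_k(y)$, where
  \[
    G_k(y)=\lfloor pky\rfloor-\sum_{j=0}^{p-1}\lfloor ky+kj/p\rfloor .
  \]
  If $p\nmid k$, the residues of $kj$ modulo $p$ are a permutation of
  $0,\ldots,p-1$. By Hermite's identity
  $\sum_{j=0}^{p-1}\lfloor t+j/p\rfloor=\lfloor pt\rfloor$, the
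  function $G_k$ is then constant, and $\mu(\Theta_y^k)=0$. If
  $p\mid k$, we have
  $G_k(y)=\lfloor pky\rfloor-p\lfloor ky\rfloor-k(p-1)/2$, and so
  $\mu(\Theta_y^k)\equiv 2k/p\pmod{2p}$. In either case,
  $\mu(\Theta_y^k)$ modulo $2p$ does not depend on $y$.

  Now pick $y$ and $y'$ with $1,y,y'$ linearly independent over $\Q$.
  All iterates of $\Theta_y\oplus\Theta_{y'}^{-1}$ have index
  divisible by $2p$, and $\e(y)$ is a simple eigenvalue of signature
  $1$. The eigenvalues generate the same group as $\e(y)$, $\e(y')$
  and $\e(1/p^2)$. The direct sum $\Phi$ of $l/p$ copies of this map
  has the required properties.
\end{proof}

\begin{Remark}
  The argument in \cite{GG} breaks down in Step II of the proof of
  Lemma 6.3. That step passes to a subgroup of the torus with a prime
  number of components, but distinct coordinates can agree on such a
  subgroup. In our example this happens for the coordinates
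  corresponding to $\e(y)$ and $\e(y+1/p)$.
\end{Remark}

\subsection{The corrected theorem}
The first step of the next proof is a version of the intersection
argument from \cite[Sect.\ 6]{GG}.

\begin{proof}[Proof of Theorem \ref{thm:div}\,{\rm(ii)}]
  Write the signature of $\Phi$ as $\sum s_j[\e(\alpha_j)]$ with
  distinct $\alpha_j\in(0,1/2)$. By \eqref{eq:saw} and \eqref{eq:mu},
  $\mu(\Phi^k)=k\mu'_1+\sum s_j(2\lfloor k\alpha_j\rfloor+1)$. Hence
  $l$ divides $\sum s_j\lfloor k\alpha_j\rfloor$ for all $k\in\N$. We
  show that this congruence implies $l\mid s_j$ for all $j$. Dividing
  out one prime at a time, we may assume that $l=p$ is prime. Discard
  the terms with $p\mid s_j$ and suppose that $r\geq1$ terms remain.

  The unit eigenvalues generate a group $\Z^d\times\Z_N$, where
  $N=N(\Phi)$. A generic homomorphism $\Z^d\to\Z$ sends the points
  $\e(\alpha_j)$ to elements $g_j=(m_j,q_j)\in\Z\times\Z_N$ with
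  $m_j\neq0$ and $g_i\neq\pm g_j$ for $i\neq j$. Replacing
  $(\alpha_j,s_j)$ by $(-\alpha_j,-s_j)$ changes
  $\sum s_j\lfloor k\alpha_j\rfloor$ only by a constant, so we can
  arrange that all $m_j>0$ and this sum is constant modulo $p$.

  \emph{Step I.} We claim that for every character $\chi$ of
  $\Z\times\Z_N$,
  \begin{equation}
    \label{eq:jump}
    \sum_{j\colon\chi(g_j)=1}s_j\equiv0\pmod p .
  \end{equation}
  The closure $\Gamma$ of $\N\vec\alpha+p\Z^r$ is a subgroup of
  $\R^r$, and $F(x)=\sum s_j\lfloor x_j\rfloor$ is constant modulo $p$
  on the points of $\Gamma$ without integer coordinates. Any relation
  $\sum\nu_j\alpha_j\in\Z$ with $\nu_j\in\Z$ implies that
  $\sum\nu_jg_j=0$. By Kronecker's theorem, $\Gamma$ therefore
  contains the line $\R\vec m$. For the same reason, the vector
  $(\chi(g_j))_j$ is a limit of vectors $(\e(k\alpha_j))_j$. Since
  $\Gamma/p\Z^r$ is compact, there is $x\in\Gamma$ with
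  $\e(x_j)=\chi(g_j)$ for all $j$. For small $\epsilon>0$, the
  left-hand side of \eqref{eq:jump} is
  $F(x+\epsilon\vec m)-F(x-\epsilon\vec m)$, which proves the claim.

  \emph{Step II.} By assumption, $N=N'$ or $N=pN'$ with $p\nmid N'$.
  Let $p^h$ be the largest power of $p$ dividing some $m_j$. If
  $p\mid N$ and there is $i$ with $p^h\mid m_i$ and $p\nmid q_i$, set
  $\chi_0(m,q)=\e\big((mq_i-qm_i)/p^{h+1}\big)$. Otherwise, set
  $\chi_0(m,q)=\e(m/p^h)$. In both cases the set
  $I=\{j\mid\chi_0(g_j)=1\}$ is non-empty. For $j\in I$ we have
  $m_j=p^hm'_j$ with $p\nmid m'_j$ and, when $p\mid N$, the integer
  $m_j$ determines $q_j$ modulo $p$.

  Put $M=N'\prod_{j\in I}m'_j$. The quotient $A=\Z_M\times\Z_{N'}$ of
  $\Z\times\Z_N$ has order prime to $p$. The subgroups $C_j\subset A$
  generated by the images of $g_j$, $j\in I$, are distinct. Indeed,
  the projection of $C_j$ to $\Z_M$ has index $m'_j$, so $C_i=C_j$
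  implies $m_i=m_j$. Then $g_i=cg_j$ in $A$ with $c\equiv1$ modulo
  $M/m'_j$, and hence modulo $N'$. It follows that $q_i\equiv q_j$
  modulo $N'$, thus modulo $N$, and $i=j$.

  A character $\chi$ of $A$ has order prime to that of $\chi_0$.
  Applying \eqref{eq:jump} to $\chi_0\chi$, we see that $p$ divides
  the sum of $s_j$ over all $j\in I$ with $\chi|_{C_j}=1$. Choose
  $i\in I$ with $C_i$ maximal under inclusion, multiply this sum by
  $\chi(g_i)$, and add over all $\chi$. By the orthogonality of
  characters, the result is
  \[
    \sum_{j\in I\colon C_i\subset C_j}s_j\,[A:C_j]=s_i\,[A:C_i].
  \]
  Thus the rational number $s_i[A:C_i]/p$ is an algebraic integer, and
  so an integer. This is impossible, since $p$ divides neither $s_i$
  nor $|A|$.
\end{proof}

\begin{thebibliography}{CGG26}

\bibitem[AK]{AK} D.V. Anosov, A.B. Katok, New examples in smooth
  ergodic theory. Ergodic diffeomorphisms, \emph{Trudy Moskov.\ Mat.\
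    Ob\v s\v c.}, \textbf{23} (1970), 3--36.

\bibitem[CGG24]{CGG1} E. \c Cineli, V.L. Ginzburg, B.Z. G\"urel,
  Closed orbits of dynamically convex Reeb flows: towards the HZ- and
  multiplicity conjectures, Preprint arXiv:2410.13093.

\bibitem[CGG26]{CGG2} E. \c Cineli, V.L. Ginzburg, B.Z. G\"urel, On
  the Hofer--Zehnder conjecture for Reeb flows without symmetry,
  Preprint arXiv:2611.17542.

\bibitem[Fl]{Fl} A. Floer, Symplectic fixed points and holomorphic
  spheres, \emph{Comm.\ Math.\ Phys.}, \textbf{120} (1989), 575--611.

\bibitem[GG]{GG} V.L. Ginzburg, B.Z. G\"urel, Pseudo-rotations vs.\
  rotations, arXiv:1812.05782. (Statements and numbering are quoted
  from the revised arXiv text.)

\bibitem[GG09]{GG:gaps} V.L. Ginzburg, B.Z. G\"urel, Action and index
  spectra and periodic orbits in Hamiltonian dynamics, \emph{Geom.\
    Topol.}, \textbf{13} (2009), 2745--2805.

\bibitem[GG14]{GG:hyp} V.L. Ginzburg, B.Z. G\"urel, Hyperbolic fixed
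  points and periodic orbits of Hamiltonian diffeomorphisms,
  \emph{Duke Math.\ J.}, \textbf{163} (2014), 565--590.

\bibitem[GG18]{GG:PR} V.L. Ginzburg, B.Z. G\"urel, Hamiltonian
  pseudo-rotations of projective spaces, \emph{Invent.\ Math.},
  \textbf{214} (2018), 1081--1130.

\bibitem[GK]{GK} V.L. Ginzburg, E. Kerman, Homological resonances for
  Hamiltonian diffeomorphisms and Reeb flows, \emph{Int.\ Math.\ Res.\
    Not.\ IMRN}, 2010, no.\ 1, 53--68.

\bibitem[GO]{GO} R. Graham, K. O'Bryant, Can you hear the shape of a
  Beatty sequence?, arXiv:0809.0004.

\bibitem[He]{He} E. Hecke, \"Uber analytische Funktionen und die
  Verteilung von Zahlen mod.\ eins, \emph{Abh.\ Math.\ Sem.\ Univ.\
    Hamburg}, \textbf{1} (1922), 54--76.

\bibitem[LRS]{LRS} F. Le Roux, S. Seyfaddini, The Anosov--Katok method
  and pseudo-rotations in symplectic dynamics, \emph{J. Fixed Point
    Theory Appl.}, \textbf{24} (2022).

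\bibitem[Lo]{Lo} Y. Long, \emph{Index Theory for Symplectic Paths with
    Applications}, Birkh\"auser, Basel, 2002.

\end{thebibliography}

\end{document}
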